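\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathfrak{G}}
\newcommand\M{\operatorname{M}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\cl{\operatorname{cl}}
\newcommand\im{\operatorname{im}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gn{\mathfrak{n}}

\begin{document}

\title[Kemer's Supertrick]{Kemer's supertrick in arbitrary characteristic, with polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

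\subjclass[2020]{16R10, 16R30, 20C30}

\begin{abstract}
We show that an algebra over any field, satisfying a polynomial identity of degree $d$, satisfies all multilinear identities of the $n\times n$ matrices over the Grassmann algebra, where $n$ is bounded by a polynomial in $d$ that does not depend on the characteristic. The same holds for the generalized Grassmann algebra $\G$.

The theorem extends to algebras over an arbitrary commutative ring, for identities with integer coefficients, provided that the $2$-power torsion of the algebra has bounded exponent. No condition is needed at the odd primes.
\end{abstract}

\maketitle

\section{Introduction and Notation}

All algebras are associative, over a commutative unital ring $C$. We say that an algebra is \emph{PI of degree $d$} if it satisfies a multilinear identity of degree $d\geq2$ in which some coefficient is $1$. Every PI-algebra has such an identity \cite{Am}.

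Let $G=G_0\oplus G_1$ be the unital Grassmann (exterior) algebra on countably many generators. The subalgebra of $\M_{2\ell}(G)$ whose diagonal $\ell\times\ell$ blocks have entries in $G_0$, and whose other two blocks have entries in $G_1$, is denoted $\M_{\ell,\ell}$. It carries the usual supertrace.

The following theorem bounds every variety of associative algebras by a concrete one. Its first part is a form of Kemer's ``supertrick''.

\begin{thm}[Kemer \cite{K1,K2,K3}]\label{thm:kemer}
Let $A$ be a PI-algebra over a field $\F$.
\begin{enumerate}
\item If $\operatorname{char}\F=0$, then $A$ satisfies all identities of $\M_n(G)$ for some $n$.
\item If $\operatorname{char}\F=p>0$, then $A$ satisfies all multilinear identities of $\M_n(\F)$ for some $n$.
\end{enumerate}
\end{thm}

The two parts have unrelated proofs, and the second cannot be uniform in $p$.

\begin{rem}\label{rem:needp}
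The algebra $G$ is PI of degree $3$, but in characteristic $p$ it satisfies no standard identity of degree less than $p$. By the Amitsur--Levitzki theorem, part (2) for $A=G$ requires $2n\geq p$.
\end{rem}

Dor, Kanel-Belov and Vishne \cite{DKV} introduced an algebra $\G$ which plays the role of $G$ over every ring. They noted that the bounds known in positive characteristic are very poor, and they proposed to reach the identities of $\M_n(\G)$ by adjoining formal supertraces to a PI-algebra. We carry out this plan. The resulting bound is polynomial, and it is the same in all characteristics.

\begin{thm*}[Corollary~\ref{cor:fields}]
There is an absolute constant $c$ such that, over any field, every algebra that is PI of degree $d$ satisfies all multilinear identities of $\M_n(G)$ and of $\M_n(\G)$ for $n\geq d^c$.
\end{thm*}

We know of no polynomial bound in the literature, even in characteristic $0$. The theorem is a special case of a statement about rings.

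\begin{thm*}[Theorem~\ref{thm:main}]
Let $A$ be PI of degree $d$ over any commutative ring, and suppose that $2^t$ annihilates the $2$-power torsion of $A$. Then $A$ satisfies all multilinear integer identities of $\M_n(G)$ and of $\M_n(\G)$ for $n\geq(t+1)d^c$.
\end{thm*}

Thus $A$ may have $p$-torsion of unbounded exponent for every odd $p$, and a single torsion-free ring still bounds its multilinear identities. We have not been able to remove the condition at $2$; see Subsection~\ref{ss:remarks}. Along the way we make the second part of Theorem~\ref{thm:kemer} explicit, with the right order of growth in $p$.

\begin{thm*}[Theorem~\ref{thm:charp}]
A unital algebra that is PI of degree $d$ over a field $\F$ of characteristic $p$ satisfies all multilinear identities of $\M_n(\F)$ for some $n<36pd^4$.
\end{thm*}

To keep track of sizes, call a number that depends only on $d$ \emph{bounded} if it is at most $d^c$ for an absolute constant $c$. A \emph{small multiplier} is a positive integer, depending only on $d$, which divides $(P!)^P$ for a bounded $P$. Its prime factors are bounded, and so is their number, counted with multiplicity.

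The proof has three parts, each valid in a different range:
\smallskip
\begin{center}
\begin{tabular}{c|c c}
Section & identities treated & conclusion holds\\
\hline
\ref{sec:charp} & all degrees & modulo a prime $p$\\
\ref{sec:traces} & bounded degree & up to a small multiplier\\
\ref{sec:parity} & all degrees & up to a small multiplier, at odd primes
\end{tabular}
\end{center}
\smallskip
The first part absorbs the multipliers produced by the other two.

Several of the ideas are classical. Sparse identities are obtained from codimension estimates as in Amitsur and Regev \cite{AR}; a version in characteristic $p$ is in \cite{KR}. Kemer's proof of Theorem~\ref{thm:kemer}(2) also goes through the symmetric identity, and large modular representations of symmetric groups are played against exponential growth in \cite{CEO}. Realizing traces by substitutions into alternating sets is the method of Razmyslov and Zubrilin \cite{Ra,Zu}. Section~\ref{sec:traces} extends it to sets of variables with an arbitrary Young symmetry, and that is the source of the polynomial bound. Splitting an object into even and odd parts after an auxiliary extension goes back to Deligne \cite{De}, and the modules we use for this are typical Kac modules. Section~\ref{sec:parity} performs such a splitting $p$-integrally. It serves as a substitute for the second fundamental theorem of super invariant theory, which is not available in its usual form in characteristic $p$; see \cite{CEKO}.

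\section{Identities and the Symmetric Group}

\subsection{Idempotents}

For a partition $\lambda$ of $m$, let $\dim\lambda$ be the rank of the Specht module $S^\lambda$, let $e_\lambda\in\Q S_m$ be the central idempotent, and put $z_\lambda=m!\,e_\lambda\in\Z S_m$. These elements act on the letters $1,\dots,m$, unless a superscript names another set of letters. In arithmetic expressions a box $(i,j)$ stands for its content $j-i$. The square of side $\ell$ is denoted $\square_\ell$. The signed and unsigned sums of all elements of $S_m$ are $\Alt_m$ and $\Sym_m$.

Let $\Ann(\ell)$ be the family of annihilators, in the group algebras $CS_N$, of the tensor powers of the supermodule $C^{\ell|\ell}$. Over $\Q$, the constituents of these tensor powers are the $S^\lambda$ with $\lambda\not\supseteq\square_{\ell+1}$ \cite{BR}.

\begin{lem}\label{lem:branch}
If $\mu\subseteq\nu$ and $|\nu|=N$, then $(N!)^3e_\nu\in\Z S_N\,z_\mu\,\Z S_N$. In particular, if $u\in\Z S_N$ belongs to $\Ann(\ell)$, then $(N!)^3u$ lies in the ideal generated by $z_{\square_{\ell+1}}$.
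\end{lem}

\begin{proof}
Let $\mathcal M=\prod_\nu\End_\Z(S^\nu)$. By Fourier inversion, $N!\mathcal M\subseteq\Z S_N\subseteq\mathcal M$. The matrix $z$ of $z_\mu$ on $S^\nu$ is nonzero and satisfies $z^2=|\mu|!\,z$, so the greatest common divisor of its entries divides $|\mu|!$. Hence $N!\,e_\nu\in\mathcal Mz_\mu\mathcal M$. For the last claim, write $u=\sum e_\nu u$ with $\nu\supseteq\square_{\ell+1}$.
\end{proof}

For ordinary tensor space there is an exact result.

\begin{thm}[\cite{DP,Ha}]\label{thm:DP}
For every commutative ring $C$, the annihilator of $(C^n)^{\otimes N}$ in $CS_N$ is generated by $\Alt_{n+1}$ (and is zero if $N\leq n$).
\end{thm}

Since this holds over $\Z$ and over every $\F_p$, the quotient $\Z S_N/(\Alt_{n+1})$ embeds in $\End((\Z^n)^{\otimes N})$ as a direct summand.

\subsection{Closing Slots}

Let $A$ be a unital algebra and $Y$ a finite set, whose elements we call \emph{slots}. Put $A\wr S_Y=A^{\otimes Y}\rtimes S_Y$, and write $a_{(i)}$ for the element $a$ placed in slot $i$. A \emph{monomial} is a pure tensor times a permutation. We adjoin commuting formal traces $\Tr(a)$, linear in $a$ and subject to $\Tr(ab)=\Tr(ba)$.

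\emph{Closing} the slot $j$ is the formal partial trace. It is the linear map given by
\[
\cl_j(Da_{(j)})=\Tr(a)D,\qquad \cl_j(D\,(j\ i)\,D')=DD',
\]
for $D,D'$ not involving the slot $j$. One slot, named $0$, is never closed, and $\cl$ denotes the result of closing all the others. If $D=\prod_i(a_i)_{(i)}\sigma$, then $\cl(D)$ is the word $a_0a_{\sigma^{-1}0}\cdots a_{\sigma0}$ multiplied by the traces of the words along the other cycles of $\sigma$. We write $\cl^0$ and $\cl^0_j$ for the same maps with all traces, including $\Tr(1)$, set to zero.

To a multilinear $f(x_1,\dots,x_N)$ corresponds a combination $\hat f$ of $(N+1)$-cycles on $\{0,\dots,N\}$, for which
\[
\cl\bigl((a_1)_{(1)}\cdots(a_N)_{(N)}\hat f\bigr)=f(a_1,\dots,a_N).
\]

\begin{lem}\label{lem:dictionary}
Let $f$ be multilinear.
\begin{enumerate}
\item If $f$ is an identity of $\M_n(C)$, then $\hat f$ annihilates $(C^n)^{\otimes(N+1)}$.
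\item If $f$ is an identity of $\M_{2\ell}(G)$, then $\hat f\in\Ann(\ell)$.
\item If $u\in\Ann(\ell)$, then $\cl^0(Du)=0$ for all $D\in\M_\ell(G)\wr S_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual dictionary for trace identities \cite{Ra,Be}. On $\M_{\ell,\ell}$, with $\Tr$ the supertrace, $\cl$ is the actual partial supertrace on a tensor power of $G\otimes C^{\ell|\ell}$. Substituting matrix units, with distinct generators of $G$ as coefficients of the odd ones, recovers up to sign all matrix entries of $\hat f$. This gives (2), and (1) is the same argument without signs. For (3), embed $\M_\ell(G)$ in $\M_{\ell,\ell}$ by
$a_0+a_1\mapsto\left(\begin{smallmatrix}a_0&a_1\\a_1&a_0\end{smallmatrix}\right)$. The supertrace vanishes on the image.
\end{proof}

\begin{dfn}
A \emph{closed family} is a sequence of two-sided ideals of the algebras $CS_N$ which is stable under $u\mapsto u\otimes1\in CS_{N+1}$ and under $\cl^0_N\colon CS_N\to CS_{N-1}$. Let $\mathcal I(A)$ consist of those $u\in CS_N$ for which $\cl^0(Du)=0$ for all $D\in A\wr S_{\{0,\dots,N\}}$.
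\end{dfn}

\begin{lem}\label{lem:closed}
The family $\mathcal I(A)$ is closed. If $\hat f_1\otimes\dots\otimes\hat f_r\otimes1\in\mathcal I(A)$, then the product $f_1\cdots f_r$, in disjoint variables, is an identity of $A$.
\end{lem}

\begin{proof}
The first claim holds because slots may be closed in any order, and because $\cl^0$ is invariant under conjugation by permutations fixing $0$. For the second, let $D$ place the arguments of the $f_i$ in their slots, and join the $r+2$ remaining slots in one cycle.
\end{proof}

\subsection{Products of T-ideals}

The next lemma is a case of Lewin's theorem \cite{Le}. It lets us trade nilpotence for matrix size.

\begin{lem}\label{lem:lewin}
Let $R$ be $\Z$ or a field. Over $R$, every multilinear identity of $\M_{rn}(G)$ is a sum of products of $r$ multilinear identities of $\M_n(G)$.
\end{lem}

\begin{proof}
Let $F=R\langle X\rangle$. Let $I$ and $J$ be the ideals of polynomials all of whose multihomogeneous components are identities of $\M_n(G)$ and of $\M_{n'}(G)$, respectively. By induction it suffices to show that a multilinear identity $f$ of $\M_{n+n'}(G)$ lies in $IJ$. Clearly $f\in I\cap J$.

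The quotients $F/I$ and $F/J$ are torsion-free, hence flat over $R$. The resolution $0\to F\otimes RX\otimes F\to F\otimes F\to F\to0$ therefore embeds
\[
(I\cap J)/IJ=\operatorname{Tor}_1^F(F/I,F/J)\quad\text{in}\quad F/I\otimes RX\otimes F/J,
\]
by the derivation which cuts a word at each of its letters. Fix a letter $x$ and a splitting of the other variables into two sets. The corresponding component of the image of $f$ has the form $\sum\bar a_i\otimes x\otimes\bar b_i$.

Evaluate the first set in the upper block $\M_n(G')$, the second set in the lower block $\M_{n'}(G'')$, and $x$ at matrix units of the corner block. Here $G'$ and $G''$ use disjoint generators, so $G'\otimes G''$ embeds in $G$. We find that $\sum\bar a_i\otimes\bar b_i$ vanishes under every pair of evaluations and matrix entries. Such evaluations embed the relevant components of $F/I$ and $F/J$ in finite sums of copies of $G'$ and $G''$. By flatness, $\sum\bar a_i\otimes\bar b_i=0$.
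\end{proof}

\section{Sparse Identities and Characteristic $p$}\label{sec:charp}

In this section and the next, $A$ is unital and PI of degree $d$. We use Latyshev's estimate \cite{La}, valid over any $C$: modulo the identities of $A$, the multilinear polynomials of degree $N$ are spanned by at most $(d-1)^{2N}$ monomials.

\subsection{Cores}

\begin{dfn}
A \emph{context} is a sum of maps $A^{\otimes m}\to A$ of the form
\[
v_1\otimes\dots\otimes v_m\mapsto a_0v_{\sigma(1)}a_1\cdots v_{\sigma(m)}a_m.
\]
For a partition $\lambda$ of $m$, let $I_\lambda$ be the additive span of the elements $g(z_\lambda v)$, where $g$ is a context and $v\in A^{\otimes m}$.
\end{dfn}

Each $I_\lambda$ is an ideal, and $I_\varnothing=A$. Contexts are stable under precomposition with $A\wr S_m$, and under fixing some of their arguments. So Lemma~\ref{lem:branch} gives
\begin{equation}\label{eq:monotone}
(|\nu|!)^2I_\nu\subseteq I_\mu\qquad\text{for }\mu\subseteq\nu.
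\end{equation}

\begin{dfn}\label{def:core}
For a prime $p$ and $\ell\geq1$, let $\kappa(p,\ell)$ be $\square_\ell$ if $p>2\ell$. Otherwise, let it be the self-conjugate partition whose Frobenius coordinates are $p(\ell-1),\dots,p,0$.
\end{dfn}

No hook length of $\kappa=\kappa(p,\ell)$ is divisible by $p$. Hence $e_\kappa$ is $p$-integral, and its block over $\Z_{(p)}$ is a full matrix algebra. The Durfee square of $\kappa$ is $\square_\ell$, and we have $\kappa\subseteq\square_{2\ell^2}$ and $|\kappa|\leq2\ell^3$. All hook lengths are at most $2|\kappa|/\ell$, so the hook formula gives $\dim\kappa\geq(\ell/2\mathrm e)^{|\kappa|}$.

From now on, put $k=72d^8$.

\begin{lem}\label{lem:sparse}
Let $\kappa=\kappa(p,6d^4)$, so that $\kappa\subseteq\square_k$. Then $e_\kappa$ annihilates all contexts of $A\otimes\Z_{(p)}$. Consequently $(|\nu|!)^2I_\nu=0$ for every $\nu\supseteq\square_k$.
\end{lem}

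\begin{proof}
Let $m=|\kappa|$ and localize at $p$. Let $W$ be the module of multilinear polynomials in $x_1,\dots,x_m,y_0,\dots,y_m$, modulo the identities of $A$, with $S_m$ permuting the $x_i$. It has at most $(d-1)^{4m+2}$ generators over $C_{(p)}$. Since $m\geq36d^8$, this is less than $(1.1d^4)^m\leq\dim\kappa$.

The summand $e_\kappa W$ is a module over a matrix algebra of size $\dim\kappa$, so it is the direct sum of $\dim\kappa$ copies of a $C_{(p)}$-module $W'$. Counting dimensions modulo each maximal ideal, we get $W'=0$ by Nakayama's lemma. This proves the first claim. By \eqref{eq:monotone}, $(|\nu|!)^2I_\nu$ then vanishes after localization at every prime.
\end{proof}

\subsection{The Symmetric Identity}

\begin{thm}\label{thm:charp}
Suppose that $pC=0$. Then for some $n<pk^2$, the algebra $A$ satisfies
\begin{equation}\label{eq:symmetric}
\sum_{\sigma\in S_n}x_{\sigma(1)}\cdots x_{\sigma(n)}=0,
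\end{equation}
and all multilinear identities of $\M_n(C)$. If $C$ is a field, one can take $n<36pd^4$.
\end{thm}

\begin{proof}
Let $q$ be the least power of $p$ exceeding $k$. Let $\lambda$ be the rectangle with $k$ rows of length $q-1$, and put $n=|\lambda|<pk^2$. By James's criterion \cite[Theorem~24.4]{Ja}, $S^\lambda$ has a trivial submodule in characteristic $p$.

Let $P\subseteq\F_pS_n$ be the projective cover of the trivial module. Its socle is spanned by $\Sym_n$. By Brauer reciprocity, $S^\lambda$ occurs in the lift of $P$ to characteristic $0$. Since $\lambda$ contains the core $\kappa$ of Lemma~\ref{lem:sparse}, we get $e_\kappa P\neq0$. The two-sided ideal generated by $e_\kappa$ thus meets $P$, and so it contains $\Sym_n$. Lemma~\ref{lem:sparse} now gives \eqref{eq:symmetric}.

If $C$ is a field, define $\lambda$ using $6d^2$ in place of $k$. If \eqref{eq:symmetric} failed, then $C\otimes P$ would embed in the $n$-th co-module of $A$. This is impossible, as $\dim P\geq\dim\lambda\geq(6d^2/2\mathrm e)^n>(d-1)^{2n}$.

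It remains to deduce the matrix identities. For a monomial $D=\prod(a_i)_{(i)}w$, the permutations occurring in $w\Alt_{n+1}$ are those with $\sigma(0)=w(0)$, and the full cycles among them all have the same sign. Hence $\cl^0(D\Alt_{n+1})$ is either zero, or a value of \eqref{eq:symmetric} multiplied by $\pm a_0$ on the left and by $a_{w(0)}$ on the right. Thus $\Alt_{n+1}\in\mathcal I(A)$. Now apply Theorem~\ref{thm:DP} and Lemmas~\ref{lem:dictionary}(1) and~\ref{lem:closed}.
\end{proof}

\section{Adding Formal Supertraces}\label{sec:traces}

The aim of this section is the following theorem.

\begin{thm}\label{thm:bounded}
There is a bounded $K$ with the following property. For every bounded $N$ there is a small multiplier $\Delta$ such that $\Delta f$ is an identity of $A$, for every multilinear integer identity $f$ of $\M_K(G)$ of degree at most $N$.
\end{thm}

We will show that multiplication by an identity of $\M_{2k}(G)$ carries $I_\lambda$ into ideals $I_{\lambda'}$, where $\lambda'$ is obtained by adding one box near the diagonal, or by moving one box towards it. After a bounded number of steps, Lemma~\ref{lem:sparse} applies.

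\subsection{Inner and Outer Boxes}

Put $s=(k+1)^2$ and $L^*=(2k+1)(s+3)$. Call $\lambda$ \emph{admissible} if $\lambda\not\supseteq\square_{k+1}$ and all its contents lie in $[-L^*,L^*]$. Fix such a $\lambda$, and let $m=|\lambda|$. Note that $m\leq k(2L^*+1)$ is bounded.

The partition $\lambda=(\alpha_i\mid\beta_i)$ has at most $2k$ Frobenius coordinates. Choose $1\leq L\leq L^*$ so that none of them lies in $[L,L+s+2]$. Call the $i$-th row \emph{long} if $\alpha_i>L$, and the $i$-th column \emph{long} if $\beta_i>L$. Call a box \emph{inner} if its content lies in $[-L,L]$, and \emph{outer} otherwise.

\begin{dfn}
A \emph{successor} of $\lambda$ is a partition $\lambda+x$ or $\lambda+x-b$, where $x$ is an inner addable box and $b$ is an outer removable box.
\end{dfn}

\begin{prop}\label{prop:step}
Let $N$ be bounded. There is a small multiplier $\Delta$ such that, for every admissible $\lambda$ and every value $a\in A$ of a multilinear integer identity of $\M_{2k}(G)$ of degree at most $N$,
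\[
\Delta\,aI_\lambda\subseteq\sum_{\lambda'}I_{\lambda'},
\]
where the sum is over the successors of $\lambda$.
\end{prop}

If there are no long rows or columns, then every addable box is inner, and this follows from $e_\lambda=\sum_xe_\lambda e_{\lambda+x}$. We assume from now on that there is one, so that $m>s$.

Let $\mathcal F$ be the set of partitions obtained from $\lambda$ by removing at most $s$ outer boxes. They all have the same long rows and columns, and the same inner addable boxes. In this section, $x$ always denotes one of these inner addable boxes.

For a partition $\mu$ of $j$, we use the identity
\begin{equation}\label{eq:kerov}
H_\mu(y):=y\prod_i\frac{(y-\alpha_i-1)(y+\beta_i+1)}{(y-\alpha_i)(y+\beta_i)}
=y-\sum_{b}\frac{j\dim(\mu-b)}{\dim\mu}\,\frac1{y-b},
\end{equation}
where $\alpha_i,\beta_i$ are now the coordinates of $\mu$, and $b$ runs over its removable boxes. The zeros of $H_\mu$ are the contents of the addable boxes. This is Kerov's form of the hook formula \cite{Kv}.

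For $\mu\in\mathcal F$, write $H_\mu=\eta\rho_\mu$, where $\rho_\mu$ collects the factors of the long rows and columns. The function $\eta$ does not depend on $\mu$, and its zeros and poles lie in $[-L,L]$. The function $\rho_\mu$ tends to $1$ at infinity, and it vanishes at the outer addable boxes. Comparing residues in \eqref{eq:kerov} gives
\begin{equation}\label{eq:rho}
1-\rho_\mu(y)=\sum_{b\text{ outer}}\frac{j\dim(\mu-b)}{\eta(b)\dim\mu}\,\frac1{y-b}.
\end{equation}
Also, if $\mu$ and $\mu+b$ are both in $\mathcal F$, then
\begin{equation}\label{eq:rhostep}
\rho_{\mu+b}(y)=\bigl(1-(y-b)^{-2}\bigr)\rho_\mu(y).
\end{equation}
Let $\eta(\lambda/\mu)$ be the product of $\eta(b)$ over the boxes of $\lambda/\mu$.

\subsection{Trace Operators}

Let $F$ be the free unital ring, and let $\mathcal E=F\wr S_{\{0,\dots,m\}}$. Let $\mathcal N$ be the set of partitions of $m+1$ which contain all inner boxes of $\lambda$, at least one inner addable box, and all but at most one of the boxes of $\lambda$. Each of them contains a successor of $\lambda$. Let $\mathcal K$ be the ideal of $\mathcal E$ generated by the $z_\nu$ with $\nu\in\mathcal N$.

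For $u,v\in\Q\otimes\mathcal E$, write $u\equiv v$ if $\Delta(u-v)\in\mathcal K$, for a small multiplier $\Delta$ that does not depend on $\lambda$ or on the elements of $F$ involved. Such congruences can be added freely, and they can be multiplied by elements whose denominators are small multipliers. The idempotents and the numbers $\rho_\mu(x)$ and $\eta(\lambda/\mu)^{-1}$ all have such denominators. Each argument below chains together only a bounded number of congruences.

\begin{lem}\label{lem:negligible}
Let $\mu\in\mathcal F$, and let $Y$ be any set of $|\mu|+1$ slots. For every $a\in F$, every slot $i$ and every permutation $w$,
\[
e^Y_{\mu+x}\,a_{(i)}\,w\,e_\lambda\equiv0.
\]
\end{lem}

\begin{proof}
Insert central idempotents of the full symmetric group, to write the element as a sum of terms
$e^Y_{\mu+x}e_\nu\,a_{(i)}\,e_{\lambda+y}\,we_\lambda$, where $y$ is any addable box. Since $a_{(i)}$ commutes with the stabilizer of $i$, the term vanishes unless $\nu$ and $\lambda+y$ share at least $m$ boxes. It also vanishes unless $\nu\supseteq\mu+x$. Hence $\nu\in\mathcal N$ in every nonzero term.
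\end{proof}

For $u$ commuting with $S_i$, where $i\leq j$, let $\Nm_i^j(u)=\sum_{w\in S_j/S_i}wuw^{-1}$. This element commutes with $S_j$. For $\mu\in\mathcal F$ of size $j$, and $D$ not involving the slots $1,\dots,j-1$, put
\[
\phi_\mu(D)=\sum_{b}\eta(b)^{-1}\Nm_{j-1}^j(e_\mu e_{\mu-b}D),
\]
where $b$ runs over the outer removable boxes of $\mu$. Define
\[
\tau_\mu(a)=\phi_\mu(a_{(j)}),\qquad\tau(a)=\tau_\lambda(a).
\]
The operator $\tau(a)$ will play the role of the supertrace of $a$. The next lemma is a version of Cramer's rule.

\begin{lem}\label{lem:cramer}
For a slot $i\notin\{1,\dots,j\}$ we have $\phi_\mu((j\ i))=e_\mu-r_\mu^i$, where
\[
r^i_\mu=\sum_x\rho_\mu(x)\,e_\mu\,e_{\mu+x}^{\{1,\dots,j,i\}}.
\]
\end{lem}

\begin{proof}
We may take $i=j+1$. Both sides commute with $S_j$, and both are unchanged by multiplication by $e_\mu$. So it suffices to compare the scalars by which they act on $S^\mu\subseteq S^{\mu+y}$, for each addable box $y$. By Young's seminormal form, the trace of $e_\mu e_{\mu-b}(j\ j{+}1)$ on $S^{\mu+y}$ is $\dim(\mu-b)/(y-b)$. By \eqref{eq:rho}, the left side therefore acts as $1-\rho_\mu(y)$. So does the right side, since $\rho_\mu(y)=0$ for outer $y$.
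\end{proof}

\begin{lem}\label{lem:sametrace}
For $\mu\in\mathcal F$ and $a\in F$ we have $\tau_\mu(a)e_\lambda\equiv e_\mu\tau(a)$.
\end{lem}

\begin{proof}
Let $j=|\mu|<m$ and let $\mu'=\mu+b\subseteq\lambda$. Take an auxiliary slot $\omega$. On the group algebra of the permutations of $\{1,\dots,j+1,\omega\}$, define a linear map $\gamma$ by
\[
\gamma(w)=0,\qquad\gamma((i\ \omega)w)=a_{(i)}w\qquad(w\in S_{j+1}).
\]
It is a map of $S_{j+1}$-bimodules. By Lemma~\ref{lem:cramer}, $\tau_\mu(a)=-\gamma(r_\mu^\omega)$ and $\tau_{\mu'}(a)=-\gamma(r_{\mu'}^\omega)$.

The $x$-th term of $r^\omega_\mu e_{\mu'}$ lies in the block of $\mu+b+x$. In this block, the $S^\mu$-isotypic part has multiplicity two, according to the order in which $b$ and $x$ are added. The transposition $(j{+}1\ \omega)$ acts on the multiplicity space as an involution with diagonal entries $\pm(x-b)^{-1}$. The product of its off-diagonal entries is thus $1-(x-b)^{-2}$. By \eqref{eq:rhostep},
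\[
r^\omega_\mu e_{\mu'}=e_\mu r^\omega_{\mu'}+\sum_xe_{\mu+x}r^\omega_\mu e_{\mu'}.
\]
Apply $-\gamma$ and multiply by $e_\lambda$ on the right. The sum over $x$ is then covered by Lemma~\ref{lem:negligible}, and we obtain $\tau_\mu(a)e_{\mu'}e_\lambda\equiv e_\mu\tau_{\mu'}(a)e_\lambda$. The lemma follows by summing over $\mu'$ and using induction on $|\lambda/\mu|$.
\end{proof}

We now close several slots at once. For $0\leq t\leq s$, and $D\in\mathcal E$ involving only the slot $0$ and the last $t$ slots, put
\[
\Phi_t(D)=\sum_{\mu\in\mathcal F,\ |\mu|=m-t}\eta(\lambda/\mu)^{-1}\Nm_{m-t}^m(e_\lambda e_\mu D).
\]
This commutes with $S_m$, so the factor $e_\lambda$ may also be placed on the right of $D$. It is unchanged when $D$ is conjugated by a permutation of the last $t$ slots.

\begin{lem}\label{lem:closure}
We have $\tau(a)\tau(a')\equiv\tau(a')\tau(a)$ and $\tau(aa')\equiv\tau(a'a)$. Moreover, if $D$ is a monomial with $\cl(D)=\Tr(a_1)\cdots\Tr(a_l)\,a_0$, then
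\begin{equation}\label{eq:Phi}
\Phi_t(D)\equiv(a_0)_{(0)}\,e_\lambda\,\tau(a_1)\cdots\tau(a_l).
\end{equation}
\end{lem}

\begin{proof}
Let $t\geq1$ and $j=m-t+1$. By transitivity of $\Nm$,
\[
\Phi_t(D)=\sum_{\mu\in\mathcal F,\ |\mu|=j}\eta(\lambda/\mu)^{-1}\Nm_j^m\bigl(e_\lambda\phi_\mu(D)e_\lambda\bigr).
\]
Suppose first that the permutation of $D$ moves $j$. Then $D=D'\,(j\ i)\,a_{(i)}w$, where $w$ is a permutation and neither $D'$ nor $w$ involves $j$. By Lemma~\ref{lem:cramer},
\[
\phi_\mu(D)=e_\mu\cl_j(D)-D'\,r_\mu^i\,a_{(i)}w.
\]
The last term is removed by Lemma~\ref{lem:negligible}, so $\Phi_t(D)\equiv\Phi_{t-1}(\cl_jD)$.

Suppose next that $D=D'a_{(j)}$, where $D'$ does not involve $j$. Then $\phi_\mu(D)=D'\tau_\mu(a)$. Since $\tau(a)$ commutes with $S_m$, Lemma~\ref{lem:sametrace} gives $\Phi_t(D)\equiv\Phi_{t-1}(D')\tau(a)$.

By induction, \eqref{eq:Phi} holds for one particular order of the traces, and one particular rotation of each word. Apply this with $t=2$ to $a_{(m-1)}a'_{(m)}$ and to $a_{(m-1)}a'_{(m)}(m{-}1\ m)$. Invariance under exchanging the last two slots yields the first two congruences. These show that the order and the rotations do not matter.
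\end{proof}

The operators $\tau(a)$ also satisfy the Cayley--Hamilton identity of $\M_{k,k}$.

\begin{lem}\label{lem:CH}
Let $Y$ be a set of $s$ slots, taken from the slot $0$ and the last $t$ slots. Then $\Phi_t(Dz^Y_{\square_{k+1}})\equiv0$.
\end{lem}

\begin{proof}
Every term contains a factor $z^Y_{\square_{k+1}}e_\mu e_\lambda=\sum_yz^Y_{\square_{k+1}}e_\mu e_{\lambda+y}e_\lambda$. If $y$ is inner, then $\lambda+y\in\mathcal N$. If $y$ is outer, then the skew diagram $(\lambda+y)/\mu$ consists of a part with at most $k$ rows and a separate part with at most $k$ columns. Its constituents therefore occur in a tensor power of $\Q^{k|k}$, and $z_{\square_{k+1}}$ annihilates them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $f(x_1,\dots,x_{N'})\in F$ be a multilinear identity of $\M_{2k}(G)$, with $N'\leq N$. By Lemmas~\ref{lem:dictionary}(2) and~\ref{lem:branch}, a small multiple of $\hat f$ is an integer combination of elements $wz^Y_{\square_{k+1}}$. Insert the variables, and in each term close the slots outside $Y\cup\{0\}$ first. This expresses a small multiple of $f$ as an integer combination of terms
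\[
\Tr(a_1)\cdots\Tr(a_l)\cl\bigl(Dz^Y_{\square_{k+1}}\bigr),\qquad l\leq N,
\]
in each of which at most $s$ slots remain to be closed.

Replace each $\Tr(a)$ by $\tau(a)$, place the remaining word in slot $0$, and multiply by $e_\lambda$. By Lemma~\ref{lem:closure} this is well defined up to congruence, and it turns $\cl(Dz^Y_{\square_{k+1}})$ into $\Phi_t(Dz^Y_{\square_{k+1}})$, after renaming the slots. By Lemma~\ref{lem:CH} we obtain $f_{(0)}z_\lambda\equiv0$.

Now specialize the variables in $A$, and let $a$ be the value of $f$. Given a context $g$ with $m$ arguments, consider the context $g'(v_0\otimes v)=v_0g(v)$. Then
\[
\Delta\,a\,g(z_\lambda v)=g'\bigl(\Delta\,a_{(0)}z_\lambda(1\otimes v)\bigr)\in\sum_{\nu\in\mathcal N}I_\nu.
\]
The proposition follows from \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Give a box $b$ the weight $L^*+1-|b|$, and give a partition the sum of the weights of its boxes. A successor of an admissible $\lambda$ has larger weight than $\lambda$, and it is either admissible or contains $\square_{k+1}$. Every admissible partition has weight less than
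\[
r=k(2L^*+1)(L^*+1)+1.
\]
Let $J_i$ be the sum of the $I_\lambda$ with $\lambda$ admissible of weight at least $i$. Then $J_0=A$ and $J_r=0$.

Let $\ga$ be the ideal generated by the values of the multilinear integer identities of $\M_{2k}(G)$ of degree at most $N$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:sparse}, $\Delta\ga J_i\subseteq J_{i+1}$ for a small multiplier $\Delta$. Hence $\Delta^r\ga^r=0$. By Lemma~\ref{lem:lewin} the theorem holds with $K=2kr$, which does not depend on $N$.
\end{proof}

\section{Separating the Even and Odd Parts}\label{sec:parity}

In Theorem~\ref{thm:bounded} the multiplier grows with the degree. This is harmless in characteristic $0$, but otherwise we need a way to pass from bounded degree to all degrees at a fixed cost.

Throughout this section $p$ is an odd prime, and $C$ is a $\Z_{(p)}$-algebra. Let $\mathcal L_\ell$ be the smallest closed family over $C$ containing $z_{\square_{\ell+1}}$.

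\begin{thm}\label{thm:nil}
For every bounded $K$ there is a small multiplier $\Delta$, independent of $p$ and $C$, such that
\[
\Delta\,u_1\otimes\dots\otimes u_K\otimes1\in\mathcal L_K
\]
for all $u_1,\dots,u_K\in\Ann(K)$, of arbitrary degrees.
\end{thm}

\subsection{The Parity Projection}

Fix $1\leq\ell\leq K$. Let $\kappa=\kappa(p,\ell)$ and $m=|\kappa|$, and let $e\in\Z_{(p)}S_m$ be a primitive idempotent in the block of $\kappa$. Put
\[
V=V_0\oplus V_1=\Z_{(p)}^{\ell|\ell},\qquad X=eV^{\otimes m}.
\]
Grade the tensor powers of $V$ by the number of odd factors. Let $X_{\min}$ and $X_{\max}$ be the nonzero components of $X$ of lowest and of highest degree.

Let $\gn^+=\operatorname{Hom}(V_0,V_1)$ and $\gn^-=\operatorname{Hom}(V_1,V_0)$. They act on tensor powers as odd derivations, commuting with the symmetric groups. Below, \emph{generation} refers to this action. We use the standard fact that if $W$ generates $M$, then $M'\otimes W$ generates $M'\otimes M$.

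\begin{lem}\label{lem:generate}
The subspace $W=X_{\min}\otimes X_{\max}$ generates $X\otimes X$.
\end{lem}

\begin{proof}
The centralizer of $S_m$ on $(V/pV)^{\otimes m}$ is the Schur superalgebra, which is a quotient of the distribution algebra of $GL(\ell|\ell)$. By the Poincar\'e--Birkhoff--Witt theorem it equals both $U^+U^0U^-$ and $U^-U^0U^+$, where $U^\pm$ is the unital algebra generated by $\gn^\pm$, and $U^0$ preserves degrees \cite[\S\S3,\,5]{BK}.

Since the block of $\kappa$ is a matrix algebra, the centralizer induces all endomorphisms of $X/pX$. By Nakayama's lemma, $X$ is therefore generated by $X_{\min}$ under $\gn^+$, and by $X_{\max}$ under $\gn^-$. As $\gn^+$ annihilates $X_{\max}$, the submodule generated by $W$ contains $X\otimes X_{\max}$, and hence everything.
\end{proof}

\begin{prop}\label{prop:parity}
Let $E=e\otimes e$, acting on the last $2m$ letters. There is an element $P\in E\,\Z_{(p)}S_{2m+1}E$ which acts on $V\otimes W\subseteq V\otimes X\otimes X$ as the projection onto $V_0\otimes W$ along $V_1\otimes W$.
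\end{prop}

\begin{proof}
Over $\Q$, the module $V\otimes X$ has one component for each box that can be added to $\kappa$ in its first $\ell$ rows (an \emph{arm} box) or in its first $\ell$ columns (a \emph{leg} box). The Jucys--Murphy element $J$ of the extra letter acts on each component by the content of the box.

By Definition~\ref{def:core}, the arm contents and the leg contents are either $\ell$ and $-\ell$ with $p>2\ell$, or are congruent to $1$ and to $-1$ modulo $p$. As $p$ is odd, they are distinct modulo $p$. So there is a polynomial $\pi$ in $J$, with coefficients in $\Z_{(p)}$, which acts as the projection onto the arm components.

In the $\lambda$-isotypic component of a tensor power of $V$, the lowest degree is the number of boxes below row $\ell$, and the highest is the number of boxes in the first $\ell$ columns \cite{BR}. A leg box increases both numbers, and an arm box changes neither. Consequently
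\[
V_0\otimes X_{\min}\subseteq\im\pi,\qquad V_1\otimes X_{\max}\subseteq\ker\pi.
\]
Let $\pi'$ and $\pi''$ be the operators $\pi$ on $M=V\otimes X\otimes X$, formed with the first and with the second copy of $X$. The submodule $\im\pi'+\ker\pi''$ contains $V\otimes W$, so it equals $M$ by Lemma~\ref{lem:generate}. Since $\pi'$ and $\pi''$ have equal rank, the sum is direct. Exchanging the two copies of $X$, we have
\[
M=\im\pi'\oplus\ker\pi''=\ker\pi'\oplus\im\pi'',
\]
and these decompositions persist modulo $p$.

Put $Q=\pi'+1-\pi''$. If $Qv=0$ in $M/pM$, then $\pi'v=-(1-\pi'')v$ is zero by the first decomposition, and then $v=0$ by the second. Thus $\det Q$ is a unit. By the Cayley--Hamilton theorem, $Q^{-1}$ is a polynomial in $Q$ over $\Z_{(p)}$. Hence $P=\pi'Q^{-1}$ is given by an element of the group algebra. Since $1-P=(1-\pi'')Q^{-1}$, it is the projection onto $\im\pi'$ along $\ker\pi''$.
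\end{proof}

\subsection{The Annihilator of Tensor Superspace}

\begin{lem}\label{lem:descent}
There is a small multiplier $\Delta$, independent of $p$ and $C$, such that $\Delta\,u\otimes z_{\square_\ell}\in\mathcal L_\ell$ for all $u\in\Ann(\ell)$.
\end{lem}

\begin{proof}
In degree $N+2m$, let $P_i$ be the element $P$, acting on the letter $i\leq N$ and on the last $2m$ letters. On $V^{\otimes N}\otimes W$ it is the projection of the $i$-th factor onto $V_0$. This subspace generates $V^{\otimes N}\otimes X\otimes X$. Therefore the relations
\begin{gather*}
P_1^2=P_1,\qquad P_1P_2=P_2P_1,\\
\Alt_{\ell+1}P_1\cdots P_{\ell+1}=0,\qquad\Sym_{\ell+1}(E-P_1)\cdots(E-P_{\ell+1})=0
\end{gather*}
hold on tensor space. They involve at most $N_0=4K^3+K+1$ letters. By Lemma~\ref{lem:branch}, they hold modulo the closed family
\[
\mathcal L'=\{v: (N_0!)^3v\in\mathcal L_\ell\}.
\]
Adding letters and conjugating, they hold modulo $\mathcal L'$ for every $N$ and every choice of indices. No further multiplier is needed, because $P$ is $p$-integral.

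Consider the algebra generated over $C$ by $S_N$ and by commuting idempotents $P_1,\dots,P_N$ which $S_N$ permutes. It is the product, over $0\leq j\leq N$, of the matrix algebras of size $\binom Nj$ over $CS_j\otimes CS_{N-j}$. Its quotient $H$ by the last two relations is the product of the matrix algebras over
\[
CS_j/(\Alt_{\ell+1})\otimes CS_{N-j}/(\Sym_{\ell+1}).
\]
By Theorem~\ref{thm:DP} and the remark following it, $H$ acts faithfully on $(C^{\ell|\ell})^{\otimes N}$. So an element $u\in\Ann(\ell)$ of degree $N$ is zero in $H$. We have just constructed a homomorphism $H\to E(CS_{N+2m}/\mathcal L')E$, and hence $u\otimes e\otimes e\in\mathcal L'$.

Multiply by the permutation which exchanges the two sets of $m$ letters, and close the last $m$ slots. This gives $u\otimes e\in\mathcal L'$, and so $u\otimes z_\kappa\in\mathcal L'$.

Finally we descend from $\kappa$ to $\square_\ell$. On a tensor power of $\Q^n$, the partial trace of $e_\mu e_{\mu+x}$ is
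\[
\frac{(n+x)\dim(\mu+x)}{(|\mu|+1)\dim\mu}\,e_\mu,
\]
by the hook content formula. This is an identity of polynomials in $n$, and $n=0$ corresponds to $\cl^0$. Thus closing the last slot of $z_\mu z_{\mu+x}$ gives $z_\mu$ times the integer $|\mu|!\,x\dim(\mu+x)/\dim\mu$. The boxes of $\kappa/\square_\ell$ have nonzero content, so for these boxes the integer divides $(m!)^3$. Removing them one at a time proves the lemma, since $m\leq2K^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $1\leq\ell\leq K$ and $u\in\Ann(K)\subseteq\Ann(\ell)$. The elements $v$ with $\Delta\,u\otimes v\in\mathcal L_\ell$ form a closed family. By Lemma~\ref{lem:descent} it contains $z_{\square_\ell}$, and so it contains $\mathcal L_{\ell-1}$. Starting from $1=z_{\square_1}\in\mathcal L_0$, apply this for $\ell=1,\dots,K$.
\end{proof}

\section{The Supertrick}

\subsection{The Main Theorem}

We can now combine the three parts. Let $R$ be $\Z$ or a field, and let $C$ be a commutative $R$-algebra. Identities of $\M_n(G)$ and $\M_n(\G)$ are taken over $R$.

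\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $A$ be a $C$-algebra which is PI of degree $d$, and let $f$ be a multilinear identity of $\M_n(G)$ or of $\M_n(\G)$.
\begin{enumerate}
\item If $n\geq d^c$, then every value of $f$ on $A$ is annihilated by a power of $2$.
\item If $2^t$ annihilates the $2$-power torsion of $A$ and $n\geq(t+1)d^c$, then $f$ is an identity of $A$.
\end{enumerate}
\end{thm}

\begin{proof}
A multilinear identity of $\M_n(\G)$ is also an identity of $\M_n(G)$. When $2$ is invertible in $R$ this is proved in \cite[\S2.1]{DKV}, and the case $R=\Z$ follows by passing to $\Q$. In characteristic $2$ it holds because $G$ is commutative and $R\subseteq\G$. So we need only treat $\M_n(G)$.

We may also assume that $A$ is unital. Indeed, substituting commutators in the given identity shows that $A\oplus C1$ is PI of degree $2d$. Moreover, all identities used below take values in the commutator ideal, which lies in $A$.

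Let $K$ be as in Theorem~\ref{thm:bounded}. For a monomial $D$, the element $\cl^0(Dz_{\square_{K+1}})$ is a value of a multilinear integer polynomial of degree $(K+1)^2+1$. By Lemma~\ref{lem:dictionary}(3), this polynomial is an identity of $\M_K(G)$. By Theorem~\ref{thm:bounded}, all these elements are annihilated by one small multiplier $\Delta_1$.

Let $p$ be an odd prime, and let $B$ be the quotient of $A\otimes\Z_{(p)}$ by the ideal of elements annihilated by $\Delta_1$. Then $z_{\square_{K+1}}\in\mathcal I(B)$, and so $\mathcal L_K\subseteq\mathcal I(B)$. Let $f_1,\dots,f_K$ be multilinear identities of $\M_{2K}(G)$, in disjoint variables. By Lemma~\ref{lem:dictionary}(2), Theorem~\ref{thm:nil} and Lemma~\ref{lem:closed}, there is a small multiplier $\Delta_2$ for which $\Delta_2f_1\cdots f_K$ vanishes on $B$.

Put $\Delta=\Delta_1\Delta_2$, which does not depend on $p$. The values of $\Delta f_1\cdots f_K$ on $A$ vanish after localization at every odd prime. They therefore lie in the ideal $A[2^\infty]$ of $2$-power torsion.

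Choose a bounded $n_0\geq2K$ which exceeds $qk^2$ for every prime $q$ dividing $2\Delta$. Let $\ga$ be the ideal of $A$ generated by the values of the multilinear identities of $\M_{n_0}(G)$. We have shown that $\Delta\ga^K\subseteq A[2^\infty]$. By Theorem~\ref{thm:charp}, applied to $A/qA$, we have $\ga\subseteq qA$ for each of these primes $q$. Let $\Omega$ be the number of prime factors of $\Delta$, counted with multiplicity, which is bounded. Then $\ga^\Omega\subseteq\Delta A$ and $\ga^t\subseteq2^tA$. Hence
\[
\ga^{\Omega+K}\subseteq A[2^\infty],\qquad\ga^{t+\Omega+K}\subseteq2^tA[2^\infty].
\]
By Lemma~\ref{lem:lewin}, (1) holds for $n\geq n_0(\Omega+K)$, and (2) holds for $n\geq n_0(t+\Omega+K)$.
\end{proof}

Over a field one can take $t\leq1$. Enlarging $c$, we obtain:

\begin{cor}\label{cor:fields}
Over any field, every algebra that is PI of degree $d$ satisfies all multilinear identities of $\M_n(G)$ and of $\M_n(\G)$ for $n\geq d^c$. In characteristic $0$ it satisfies all of their identities.
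\end{cor}

It follows that, in the end, the formal supertrace can be taken to be zero.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}(2), the algebra $A$ with the zero supertrace satisfies all multilinear supertrace identities of $\M_{n,n}$ over $R$.
\end{cor}

\begin{proof}
As in Lemma~\ref{lem:dictionary}(3), the part of such an identity which involves no supertraces is an identity of $\M_n(G)$.
\end{proof}

\subsection{Concluding Remarks}\label{ss:remarks}

We have fallen short of a statement for all rings at one point. If the $2$-power torsion of $A$ has unbounded exponent, we only obtain part (1) of Theorem~\ref{thm:main}. The reason is that all addable boxes of a $2$-core have the same residue, so the projection $\pi$ of Proposition~\ref{prop:parity} is not $2$-integral. The same obstruction appears in $\G$, whose parity idempotents $\frac12\theta\varepsilon_i$ exist only when $2$ is invertible. One may hope to realize the elements $\varepsilon_i$ themselves on $X\otimes X$, and to use the generalized sign of \cite{DKV} in place of the parity splitting. We have not proved that this is possible.

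\smallskip

Outside characteristic $0$ we have treated only multilinear identities, as in Theorem~\ref{thm:kemer}(2). Also, the constant $c$ given by the proof is large, and we have not tried to reduce it. In characteristic $0$ the matrix algebras show that $n\geq\lfloor d/2\rfloor$ is necessary, and we do not know whether a bound linear in $d$ holds.

\end{document}
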